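# A sharp quantitative Struwe decomposition for the Escobar problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Sarkar proved a square-root stability estimate for almost critical points of the Escobar functional near one boundary bubble, for $n\ge5$ and centres away from the umbilic locus. We remove the condition on the centres for $3\le n\le14$, which is the optimal range. We also allow any number of bubbles and any nonnegative weak limit, and we obtain the optimal rates when the weak limit is zero. Their linear estimate above the threshold energy is extended to all centres in all dimensions $n\ge3$.

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be a smooth compact connected manifold with boundary $\Sigma\neq\emptyset$ and distance $d$. Put
$$\alpha=\tfrac{n-2}2,\quad p=\tfrac n{n-2},\quad q=p+1,\quad q'=\tfrac qp,\quad c_n=\tfrac{n-2}{4(n-1)},\quad N=\lfloor\alpha\rfloor .$$
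With $R_g$ the scalar curvature and $\kappa_g$ the averaged mean curvature, set
$$\langle u,v\rangle=\int_M(\nabla u\cdot\nabla v+c_nR_guv)+\alpha\int_\Sigma\kappa_guv .$$
**We assume throughout that this form is coercive on $H^1(M)$ and that $M$ is not conformally equivalent to the unit ball.** Write $\|\cdot\|$ for the associated norm and $\|\cdot\|_*$ for its dual, and let
$$I(u)=\tfrac12\|u\|^2-\tfrac1q\int_\Sigma|u|^q,\qquad \Gamma(u)=\|I'(u)\|_* .$$
A *solution* is a critical point of $I$. A nonnegative solution is either zero or smooth and positive. On $\mathbb R^n_+\ni y=(y',t)$ the model solutions are
$$U_\varepsilon(y)=a_n\varepsilon^\alpha\big(|y'|^2+(\varepsilon+t)^2\big)^{-\alpha},\qquad a_n=(n-2)^\alpha ,$$
and we denote their energy by $I_*$.

### Previous results

Mukherjee and Sarkar [MS] treat $n\ge5$ and functions near a single bubble centred in a compact set of non-umbilic points. They bound the distance to the standard bubbles by $C\Gamma^{1/2}$, and by $C\Gamma$ above the threshold energy. An extension of their reduction to separated bubbles, under hypotheses on the scales, is announced in [MS2].

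In flat space, the sharp rates for several bubbles are due to Figalli–Glaudo [FG] and Deng–Sun–Wei [DSW]. The flat trace equation is covered by [Ar, CKW, ZZZ].

On closed manifolds, Chen and Kim [CK] treat several bubbles for $n\le5$ and one bubble for $n\ge6$. They assume that the weak limit is nondegenerate. When $n\ge6$ and the weak limit vanishes, they also assume conformal flatness or nonzero Weyl tensor at the centre.

For exact positive solutions of our equation, Gong, Kim, Musso and Wei [G1, G2] proved compactness for $n\le14$, and for $n\le21$ if $\Sigma$ is umbilic. They gave counterexamples in all higher dimensions.

### Bubbles

We use Marques' conformal Fermi coordinates ([Ma], [G2, §2.2]). For $x\in\Sigma$ there is a metric $g_x=\Lambda_x^{4/(n-2)}g$ with $\Lambda_x(x)=1$ whose Fermi chart $\Psi_x$ on $\{|y|<4\delta,\ t\ge0\}$ satisfies $g_x=\exp(h_x)+O(|y|^{2n})$. Here $h=h_x$ is smooth and symmetric, $h(0)=0$, and
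$$h_{in}=0\quad(1\le i\le n),\qquad \operatorname{tr}h=0. \tag{1.1}$$
These data depend smoothly on $x$ in each of finitely many closed patches whose interiors cover $\Sigma$. A centre always comes with a patch containing it.

Let $\mathscr H_k$ be the space of symmetric homogeneous polynomial tensors of degree $k$ that satisfy (1.1) and $y_aH_{ab}(y',0)=0$. The indices $a,b$ are tangential. The degree-$k$ Taylor term $H_k(x)$ of $h_x$ lies in $\mathscr H_k$ for $1\le k\le N$. The term $H_1(x)$ is a nonzero multiple of $t\,\mathring{\mathrm{II}}(x)$. Define
$$\mathcal E(x,\varepsilon)=\varepsilon^{n-2}+\sum_{k=1}^N|H_k(x)|^2\pi_k(\varepsilon),\qquad \pi_k(\varepsilon)=\begin{cases}\varepsilon^{2k},&k<\alpha,\\ \varepsilon^{2k}|\log\varepsilon|,&k=\alpha.\end{cases}$$

Fix a radial cutoff $\chi$ equal to $1$ for $|y|\le\delta$ and to $0$ for $|y|\ge2\delta$. The *standard bubble* is
$$V_{x,\varepsilon}=\Lambda_x\cdot(\chi U_\varepsilon)\circ\Psi_x^{-1}.$$
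The *corrected bubble* $\Phi_{x,\varepsilon}$ is its Lyapunov–Schmidt correction, constructed in Lemma 4.4.

Let $\operatorname{ord}(x)$ be the least $k\le N$ with $H_k(x)\ne0$. If there is none, put $\operatorname{ord}(x)=N+1$ and call $x$ *flat*. Call $x$ **admissible** if one of the following holds:

- (a) $n\le14$;
- (b) $n\le21$ and $\Sigma$ is umbilic near $x$;
- (c) $\operatorname{ord}$ is constant near $x$, in each patch containing $x$.

The function $\operatorname{ord}$ is upper semicontinuous and takes finitely many values. So in every dimension the admissible points form an open dense set, which contains all non-umbilic points.

### Results

Given a solution $u_0\ge0$ and parameters $(x_i,\varepsilon_i)_{i=1}^\nu$, put
$$q_{ij}=\Big(\frac{\varepsilon_i\varepsilon_j}{(\varepsilon_i+\varepsilon_j+d(x_i,x_j))^2}\Big)^\alpha,\qquad Q=\sum_{i<j}q_{ij}+\mathbf 1_{\{u_0\ne0\}}\sum_i\varepsilon_i^\alpha .$$
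Let $\zeta(s)=s$ for $n=3$, $\zeta(s)=s|\log s|^{1/2}$ for $n=4$, and $\zeta(s)=s^{p/2}$ for $n\ge5$. As $s\to0$ we have $s\le\zeta(s)=o(s^{1/2})$.

**Theorem 1.** *Let $K$ be a compact set of admissible points; for $n\le14$ one may take $K=\Sigma$. Let $u_0\ge0$ be a solution and let $\nu\ge0$. There are $\delta_0,C>0$ and $\theta\in(0,1]$ with the following property. Suppose that $u\in H^1(M)$ satisfies*
$$\Big\|u-u_0-\sum_{i=1}^\nu V_{\tilde x_i,\tilde\varepsilon_i}\Big\|\le\delta_0,\qquad \tilde x_i\in K,\quad\tilde\varepsilon_i\le\delta_0,\quad\tilde q_{ij}\le\delta_0\ \ (i\neq j).$$
*Then there are a solution $\bar u\ge0$ and parameters with $d(x_i,\tilde x_i)+|\varepsilon_i-\tilde\varepsilon_i|\le\tilde\varepsilon_i/2$ such that*
$$\sum_i\mathcal E(x_i,\varepsilon_i)+Q\le C\,\Gamma(u), \tag{1.2}$$
$$\Big\|u-\bar u-\sum_i\Phi_{x_i,\varepsilon_i}\Big\|\le C\,\zeta(\Gamma(u))^\theta, \tag{1.3}$$
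$$\Big\|u-\bar u-\sum_iV_{x_i,\varepsilon_i}\Big\|\le C\big(\Gamma(u)^{1/2}+\zeta(\Gamma(u))^\theta\big). \tag{1.4}$$
*If $\ker I''(u_0)=0$, in particular if $u_0=0$, then $\bar u=u_0$ and $\theta=1$. The right side of (1.4) is then at most $C\Gamma(u)^{1/2}$.*

Towers and clusters of bubbles are allowed, and $u$ may change sign.

**Theorem 2.** *For every $n\ge3$ there are $\delta_0,C>0$ with the following property. If $\|u-V_{\tilde x,\tilde\varepsilon}\|\le\delta_0$ for some $\tilde x\in\Sigma$ and $\tilde\varepsilon\le\delta_0$, then for some $(x,\varepsilon)$,*
$$\|u-V_{x,\varepsilon}\|+\mathcal E(x,\varepsilon)^{1/2}\le C\big(\Gamma(u)+(I_*-I(u))_+^{1/2}\big).$$
*In particular the estimate is linear whenever $I(u)\ge I_*$.*

**Corollary 3.** *Let $n\le14$, or let $n\le21$ and $\Sigma$ be umbilic. For each $E>0$ there are $\delta_0,C,\theta>0$ such that every $u\ge0$ with $\|u\|\le E$ and $\Gamma(u)\le\delta_0$ satisfies (1.2)–(1.4), for some nonnegative solutions $u_0,\bar u$, some $\nu$ and some parameters. If all positive solutions are nondegenerate, then $\theta=1$.*

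Section 7 shows that the rates $\Gamma^{1/2}$ and $\zeta(\Gamma)$ are optimal. The dimensions $14$ and $21$ are optimal too. The exact solutions constructed in [G1] for $n\ge15$, and with umbilic boundary for $n\ge22$, are perturbations of one concentrating bubble, so they violate (1.2).

**Comparison with [MS].** If $\|u\|_{L^q(\Sigma)}=1$ and $\tilde u=\|u\|^{2\alpha}u$, then $\Gamma(\tilde u)$ is comparable to the constrained gradient norm used in [MS]. The condition $I(\tilde u)\ge I_*$ is their threshold condition. For $n\ge5$ their bubble differs from a multiple of ours by $O(\varepsilon)$ in $H^1$, and $\mathcal E\asymp\varepsilon^2$ away from the umbilic locus. Their estimates are therefore the case $\nu=1$, $u_0=0$, $K$ non-umbilic of Theorems 1 and 2. Their shrinking cutoff radius $\varepsilon^{1/4}$ must be replaced by a fixed one, because at flat points it causes an error $\varepsilon^{3\alpha/4}\gg\mathcal E^{1/2}$.

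The main step is an expansion of the reduced energy with error $o(\mathcal E)$ along arbitrary sequences of centres. It covers the whole transition between the regime governed by curvature and the regime governed by the mass.

## 2. Quoted results

**(F1) The flat Hessian.** Let $U=U_1$. On $\dot H^1(\mathbb R^n_+)$ the form
$$\mathcal B(v,\phi)=\int\nabla v\cdot\nabla\phi-p\int_{t=0}U^{p-1}v\phi$$
is Fredholm. Its kernel is spanned by the derivatives of $U$ under dilations and tangential translations. It is nonnegative on $\{\int_{t=0}U^pv=0\}$, which is the $\mathcal B$-orthogonal complement of $U$. See [MS, §3].

**(F2) The Green function.** Define $\mathcal K$ by $\langle\mathcal Kf,\phi\rangle=\int_\Sigma f\phi$. Its kernel $G$ is symmetric, positive, continuous off the diagonal and $O(d^{2-n})$. On $\Sigma\times\Sigma$, the function $d^{n-2}G$ tends uniformly to its half-space value as $d\to0$. See [A2, Appendix B].

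**(F3) Positive mass.** Let $\hat g$ be complete and scalar-flat, with minimal boundary and one half-space end on which $\hat g_{ij}-\delta_{ij}=O_2(|z|^{-\lambda})$, $\lambda>\alpha$. If $\hat g_{an}=0$ on the boundary, the mass is
$$m=\lim_{R\to\infty}\int_{|z|=R,\ z_n>0}(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})\,z_i/R .$$
It is positive unless $\hat g$ is the flat half-space. This is [ABL] for $n\le7$ and for spin manifolds. The general case is [G2, Theorem 2.10], which rests on [BW, KWW]. For the Green metrics of $M$, the exceptional case occurs only if $M$ is conformally the ball.

**(F4) The quadratic form.** For a compactly supported symmetric tensor $L$ satisfying (1.1), the scalar curvature of $\exp(sL)$ is $s\,\partial_{ij}L_{ij}+s^2R_2(L)+O(s^3)$, where
$$R_2(L)=-\tfrac14|\partial L|^2+\tfrac12|\operatorname{div}L|^2-\operatorname{div}(L\operatorname{div}L).$$
Put
$$S_L(\phi)=\int\big(c_n\partial_{ij}L_{ij}\,U\phi-L\nabla U\cdot\nabla\phi\big),\qquad \mathcal F^0(L)=\int\big(\tfrac12|L\nabla U|^2+c_nR_2(L)U^2\big).$$
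For $U$ and all its dilates and tangential translates,
$$c_n\partial_{ij}(U^2)-\partial_iU\partial_jU\ \text{ is a multiple of }\delta_{ij}. \tag{2.1}$$
Hence $S_L(U)=0$, and differentiating in the parameters shows that $S_L$ annihilates $\ker\mathcal B$. Let $v_L\perp\ker\mathcal B$ solve $\mathcal B(v_L,\cdot)=-S_L$. By (F1),
$$\mathcal F(L):=\mathcal F^0(L)+S_L(v_L)=\min_{\int U^pv=0}\big\{\mathcal F^0(L)+2S_L(v)+\mathcal B(v,v)\big\}. \tag{2.2}$$
Integration by parts and Hardy's inequality give
$$|\mathcal F(L)|+\|\nabla v_L\|_2^2\le C\mathcal N(L)^2,\qquad \mathcal N(L)^2=\int U^2\big(|\partial L|^2+(1+|y|)^{-2}|L|^2\big).$$
So $\mathcal F$ extends to polynomials of degree less than $\alpha$. It is a positive multiple of the corrected quadratic energy of [G2, §2.3]. We use the following finite-dimensional, computer-assisted result [G2, §§3 and 5].

> If $n\le14$ and the tensors $H_k\in\mathscr H_k$, $1\le k<\alpha$, are not all zero, then
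> $$\frac{d}{ds}\Big|_{s=0}\mathcal F\Big(\sum_ke^{ks}H_k\Big)<0. \tag{2.3}$$
> The same holds for $n\le21$ if $\partial_tH_k=0$ on $t=0$ for all $k$. The Taylor terms of an umbilic boundary satisfy this condition.

Inequality (2.3) is not needed for $n\le6$, for case (c), or for Theorem 2.

We write $\mathcal F_\varepsilon(L)=\mathcal F(L(\varepsilon\,\cdot))$. This is the same form, built from $U_\varepsilon$ instead of $U$.

## 3. The sign of the quadratic form

The next lemma is in substance due to Brendle [B2], Chen [C] and Almaraz [A2]. We prove it in the form we need.

**Lemma 3.1.** *In every dimension, for $H=\sum_{k\le N}H_k$ with $H_k\in\mathscr H_k$ and for small $\varepsilon$,*
$$\mathcal F_\varepsilon(\chi H)\le-c\sum_k|H_k|^2\pi_k(\varepsilon).$$
*In particular $\mathcal F$ is negative definite on $\bigoplus_{k<\alpha}\mathscr H_k$.*

*Proof.* The metric $\alpha^{-2}U_\varepsilon^{4/(n-2)}dy^2$ is the flat unit ball $(\mathbb B,g_0)$ minus a boundary point. Let $\mathbf n$ be its outer normal. Regard $L=\chi H$ as an endomorphism field. It is smooth on the closed ball and trace-free, and $L\mathbf n=0$ on $\partial\mathbb B$.

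For a metric $\tilde g$ on $\mathbb B$ with boundary metric $\bar g$, set
$$\mathcal A(\tilde g)=\int R_{\tilde g}+2\int_{\partial\mathbb B}\big(\operatorname{tr}\mathrm{II}-(n-2)\big).$$
Its first variation is
$$\mathcal A'(T)=-\int\langle\mathrm{Ric}-\tfrac12R\tilde g,T\rangle-\int_{\partial\mathbb B}\big\langle\mathrm{II}-(\operatorname{tr}\mathrm{II}-n+2)\bar g,\ T^\top\big\rangle. \tag{3.1}$$
Thus $g_0$ is critical. The Hessian $\mathcal A''$ at $g_0$ therefore has in its kernel all Lie derivatives $\mathcal L_Yg_0$ with $Y$ tangent to $\partial\mathbb B$. By conformal covariance, the expression in braces in (2.2) is a positive multiple of $\mathcal A''(L+\phi g_0)$, where $\phi=2v/(\alpha U_\varepsilon)$. The constraint becomes $\int_{\partial\mathbb B}\phi=0$.

Let $\mathcal DY=\mathcal L_Yg_0-\frac2n(\operatorname{div}Y)g_0$. Choose $Y$ tangent to $\partial\mathbb B$ so as to minimize the $L^2$ norm of $T=L-\mathcal DY$. A smooth minimizer exists by the trace-free Korn inequality; see [C, Appendix]. Then $T$ is trace-free and divergence-free, and $T\mathbf n=\xi\mathbf n$ on $\partial\mathbb B$ for some function $\xi$.

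Pairing $\operatorname{div}T=0$ with the position vector gives $\int_{\partial\mathbb B}\xi=0$. Since $L\mathbf n=0$, we have $\xi=2\operatorname{div}_{\partial\mathbb B}Y-(2-\frac2n)\operatorname{div}Y$. Hence $\phi=\frac2n\operatorname{div}Y$ satisfies the constraint, and $\mathcal F_\varepsilon(L)\le c\,\mathcal A''(T)$.

In the direction $T$, the Einstein tensor varies by $-\frac12\Delta T$. On the boundary, $\operatorname{div}T=0$ gives $(\nabla_{\mathbf n}T)(\mathbf n,\mathbf n)=-n\xi$, and
$$\mathrm{II}'=\tfrac12(\nabla_{\mathbf n}T)^\top+T^\top-\tfrac12\xi\bar g,\qquad(\operatorname{tr}\mathrm{II})'=\tfrac12\xi .$$
So the boundary tensor in (3.1) varies by $\frac12(\nabla_{\mathbf n}T)^\top-\xi\bar g$. Integrating by parts,
$$\mathcal A''(T)=-\tfrac12\int_{\mathbb B}|\nabla T|^2-\tfrac{n+2}2\int_{\partial\mathbb B}\xi^2 .$$
A constant trace-free tensor having every $\mathbf n$ as an eigenvector is zero. Therefore $\|T\|_{H^1}\le C\|\nabla T\|_2$. Hardy's inequality at the missing boundary point now gives
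$$-\mathcal F_\varepsilon(L)\ge c\int_{\mathbb R^n_+}U_\varepsilon^2(\varepsilon+|y|)^{-2}|\chi H-\mathcal DY|^2dy. \tag{3.2}$$
By conformal invariance, $\mathcal D$ here is the Euclidean operator in the coordinates $y$, and $Y_n=0$ on $t=0$.

Let $\Omega=\{1<|y|<2,\ t>0\}$. We claim that $H\mapsto\inf\{\|H-\mathcal DY\|_{L^2(\Omega)}:Y_n|_{t=0}=0\}$ is a norm on $\bigoplus_{k\le N}\mathscr H_k$. By Korn's inequality the infimum is attained, so suppose $H=\mathcal DY$. Then $Y$ is a polynomial, because its third derivatives are combinations of second derivatives of $\mathcal DY$. The linearized Weyl tensor of $H$ vanishes. On $t=0$, the condition $H_{an}=0$ gives $\partial_tY_a=0$, so $\partial_tH_{ab}$ is pure trace and hence zero. These two properties force $H=0$ ([BC, Proposition 2.3], [A2, §3.1]), which proves the claim.

By scaling, each dyadic half-annulus of radius $r\in[\varepsilon,\delta/2]$ contributes at least $c\,\varepsilon^{n-2}\sum_k|H_k|^2r^{2k+2-n}$ to (3.2). Summing proves the inequality. For the last assertion, replace $H_k$ by $\varepsilon^{-k}H_k$ and let $\varepsilon\to0$. ∎

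## 4. Standard and corrected bubbles

Multiplication by $\Lambda_x$ identifies the norm and functional of $g_x$ with those of $g$. We therefore do local computations in $g_x$. Write $\mathcal E=\mathcal E(x,\varepsilon)$. For $\tau=(s,\xi)\in\mathbb R\times\mathbb R^{n-1}$ with $|\tau|\le1$, put
$$U_\tau(y)=U_{e^s\varepsilon}(y'+\varepsilon\xi,t),\qquad V_\tau=\chi U_\tau,\qquad Z^l=\partial_{\tau_l}V_\tau|_{\tau=0}\quad(0\le l<n).$$
Thus $Z^0=\varepsilon\partial_\varepsilon V$. On $\Sigma$, the first two $\tau$-derivatives of $V_\tau$ are bounded by $CV_\tau$.

**Lemma 4.1.** *For $j=0,1,2$ we have $|\partial_\tau^j(I(V_\tau)-I_*)|\le C\mathcal E$ and $\|\partial_\tau^jI'(V_\tau)\|_*\le C\mathcal E^{1/2}$.*

*Proof.* In the chart, $\langle u,v\rangle=\int(A\nabla u\cdot\nabla v+Buv)+\int_{t=0}\beta uv$. With $r=|y|$, we have $\beta=O(r^{2n-1})$, and the boundary density is $1+O(r^{2n})$. Put
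$$\varrho=\varepsilon+r,\qquad\eta=\varrho^{N+1}+\sum_{k\le N}|H_k(x)|\varrho^k\le C\varrho .$$
Then $|\partial^jh|\le C\eta\varrho^{-j}$ for $j\le2$. Consequently
$$|A-\mathrm{Id}|+\varrho^2|B|\le C\eta,\qquad|A-\mathrm{Id}+h|+\varrho^2|B-c_n\partial_{ij}h_{ij}|\le C\eta^2 .$$
Integration in $r$ gives
$$\varepsilon^{n-2}\int_{r<2\delta}\eta^2\varrho^{2-2n}\le C\mathcal E. \tag{4.1}$$
Write $U=U_\tau$ and $V=V_\tau$. The equation of $U$ and tangential integration by parts give
$$\begin{aligned}2I(V)-2I_*={}&\int U^2|\nabla\chi|^2+\int h_{ij}\big(c_n\partial_{ij}(V^2)-\partial_iV\partial_jV\big)+\int_{t=0}\beta V^2\\&+\int\big[(A-\mathrm{Id}+h)\nabla V\cdot\nabla V+(B-c_n\partial_{ij}h_{ij})V^2\big]+O(\varepsilon^{n-1}),\end{aligned} \tag{4.2}$$
$$\begin{aligned}I'(V)\phi={}&\int(U\nabla\phi-\phi\nabla U)\cdot\nabla\chi+\int\big[(A-\mathrm{Id})\nabla V\cdot\nabla\phi+BV\phi\big]\\&+\int_{t=0}\beta V\phi+O(\varepsilon^{n/2})\|\phi\|.\end{aligned} \tag{4.3}$$
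The $O$-terms come from the cutoff and the density in the boundary integrals of $U^q$ and $U^p\phi$. Their $\tau$-derivatives obey the same bounds. By (2.1), the second integrand in (4.2) vanishes for $r<\delta$. The lemma now follows from the bound $|\partial_\tau^j\nabla^iU_\tau|\le C\varepsilon^\alpha\varrho^{2-n-i}$, from (4.1), and from Hardy's inequality. ∎

On $\Sigma$ define $\omega=\omega_{x,\varepsilon}=\varepsilon^\alpha(\varepsilon+d(x,\cdot))^{2-n}$. For several bubbles we write $\omega_i$, $V_i$, $Z_i^l$, and put $d\mu_i=\omega_i^q\,d\sigma$. These measures have bounded total mass.

If $u_0>0$ we add an index $0$. We set $V_0=u_0$ and $\varepsilon_0=1$, take any $x_0\in\Sigma$, and let $Z_0^l$ be a basis of $\ker I''(u_0)$. Then $\omega_0\asymp1$ and $q_{0i}\asymp\varepsilon_i^\alpha$. Thus $Q\asymp\sum_{i\neq j}q_{ij}$ in all cases.

**Lemma 4.2.** *For $i\ne j$ and $\lambda>0$,*
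$$\omega_j/\omega_i\ge c\,q_{ij},\qquad\mu_i\{\omega_j/\omega_i\ge\lambda\}\le C(q_{ij}/\lambda)^{q/2}. \tag{4.4}$$
*Hence $\|\omega_j/\omega_i\|_{L^s(\mu_i)}\le C_sq_{ij}$ for $1\le s<q/2$. As $q_{ij}\to0$, the function $f_{ij}=\omega_i^{p-1}\omega_j\mathbf 1_{\{\omega_j\le\omega_i\}}$ satisfies*
$$\|f_{ij}\|_{L^{q'}}=o(q_{ij}^{1/2}),\qquad\|f_{ij}\|_*\le C\zeta(q_{ij}).$$

*Proof.* Let $\varrho_i=\varepsilon_i+d(x_i,\cdot)$ and $D=\varepsilon_i+\varepsilon_j+d(x_i,x_j)$. Then $|\varrho_i-\varrho_j|\le D\le\varrho_i+\varrho_j$. The first bound follows from $\varrho_j/\varrho_i\le2D/\varepsilon_i$.

The set in (4.4) is $\{\varrho_i\ge\kappa\varrho_j\}$, where $\kappa^2=\lambda^{1/\alpha}\varepsilon_i/\varepsilon_j$. We must bound its measure by $C(\varepsilon_i/\kappa D)^{n-1}$. If $\kappa\le2$, the set lies in $\{\varrho_i\ge\kappa D/3\}$. If $\kappa>2$, it lies in $\{\varrho_j\le2D/\kappa,\ \varrho_i\ge2D/3\}$. Integrating $\omega_i^q=\varepsilon_i^{n-1}\varrho_i^{2-2n}$ gives the bound in both cases.

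Next, $\|f_{ij}\|_{q'}^{q'}=\int_{\omega_j\le\omega_i}(\omega_j/\omega_i)^{q'}d\mu_i$. By (4.4), $\|f_{ij}\|_{q'}$ is $O(q_{ij})$ for $n=3$, $O(q_{ij}|\log q_{ij}|^{2/3})$ for $n=4$, and $O(q_{ij}^{p/2})$ for $n\ge5$.

It remains to bound the dual norm when $n=4$. In that case $f_{ij}\le\varepsilon_i\varepsilon_j\varrho_i^{-2}\varrho_j^{-2}$. We use the trace Hardy inequality $\int_\Sigma\phi^2/\varrho_i\le C\|\phi\|^2$. It shows that the part supported in $\{\varrho_i\le\varrho_j\}$ has squared dual norm at most
$$C\int_\Sigma(\varepsilon_i\varepsilon_j)^2\varrho_i^{-3}(D+\varrho_i)^{-4}\le Cq_{ij}^2\log(2D/\varepsilon_i)\le Cq_{ij}^2|\log q_{ij}| .$$
The other part is symmetric. ∎

Define $\ell_i^l(\phi)=\int_\Sigma V_i^{p-1}Z_i^l\phi$, and let $X$ be the common kernel of these functionals. From now on we suppress the indices of sequences.

**Lemma 4.3.** *Consider a sequence with $\varepsilon_i\to0$ for $i\ge1$, $Q\to0$, and $\sigma=\sum V_i+o(1)$ in $H^1$. Then $H^1=X\oplus\operatorname{span}\{Z_i^l\}$ with bounded projections, and $I''(\sigma):X\to X^*$ eventually has a uniformly bounded inverse.*

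*Proof.* By Lemma 4.2 and Hölder's inequality, $\int\omega_i^s\omega_j^{q-s}\to0$ for $0<s<q$ and $i\neq j$. Hence $|\sigma|^{p-1}=\sum V_i^{p-1}+o(1)$ in $L^{n-1}(\Sigma)$. Also $(\ell_i^l(Z_j^{l'}))$ tends to an invertible block-diagonal Gram matrix, which gives the splitting. With Lemma 4.1 we get $\|I''(\sigma)Z_i^l\|_*\to0$.

The operator is symmetric, so it suffices to bound it below. If this fails, there are $\rho\in X$ with $\|\rho\|=1$ and $\|I''(\sigma)\rho\|_*\to0$. The weak limit of $\rho$ lies in $\ker I''(u_0)$. The weak limit of $\rho$ rescaled at $(x_i,\varepsilon_i)$ lies in $\ker\mathcal B$. Since $\rho\in X$, all these limits vanish. The weighted trace embeddings are compact, so $\int V_i^{p-1}\rho^2\to0$ for each $i$. Then $I''(\sigma)[\rho,\rho]\to1$, a contradiction. ∎

For the rest of this section and in Section 5 there is one bubble and $u_0=0$. Put $P=\mathcal K(V^p)$.

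**Lemma 4.4.** *For small $\varepsilon$ there is a unique small $w\in X$ such that $\Phi_{x,\varepsilon}:=V+w$ satisfies $I'(\Phi)|_X=0$. It is continuous in $(x,\varepsilon)$ on each patch, and $\|w\|\le C\mathcal E^{1/2}$. Uniformly on $\Sigma$ as $\varepsilon\to0$, with $d=d(x,\cdot)$,*
$$\Phi=(1+o(1))P,\qquad P\asymp\omega,\qquad\varepsilon\partial_\varepsilon P=\Big(\alpha\,\frac{d^2-\varepsilon^2}{d^2+\varepsilon^2}+o(1)\Big)P. \tag{4.5}$$

*Proof.* Let $\|f\|_\omega=\sup_\Sigma|f|/\omega$. For $0<b<n-1$,
$$\int_{\mathbb R^{n-1}}|y-z|^{-b}(1+|z|)^{b-2n+2}dz\le C(1+|y|)^{-b}.$$
Take $b=(n-2)\frac{2n}{2n-1}$ and rescale. This shows that $G(z,\cdot)/(\omega(z)\omega)$ is bounded in $L^{2n/(2n-1)}(\omega^qd\sigma)$, uniformly in $z$. Hölder's inequality then gives, with $\vartheta=q/2n<1$,
$$\|\mathcal K(\omega^{p-1}f)\|_\omega\le C\|f/\omega\|_{L^{2n}(\omega^qd\sigma)}\le C\|f\|_\omega^{1-\vartheta}\|f\|_{L^q}^\vartheta. \tag{4.6}$$

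We prove the claims about $P$ along sequences of points $z\in\Sigma$. By (4.6), the parts of $V^p$ and $\varepsilon\partial_\varepsilon(V^p)$ supported in $\{d>R\varepsilon\}$ contribute at most $CR^{-(n-1)/2n}\omega$. For the remaining parts use (F2), and then let $R\to\infty$. There are two cases.

- If $d(x,z)\to0$, the flat Green representation gives $P=U_\varepsilon+o(\omega)$ and $\varepsilon\partial_\varepsilon P=\varepsilon\partial_\varepsilon U_\varepsilon+o(\omega)$.
- If $d(x,z)\ge c$, write $\int_{t=0}U_\varepsilon^p=c'\varepsilon^\alpha$. Then $P=(c'+o(1))\varepsilon^\alpha G(z,x)$ and $\varepsilon\partial_\varepsilon P=(\alpha+o(1))P$.

Both cases agree with (4.5).

For $w\in X$, Lemma 4.3 defines $\tilde w\in X$ by
$$I'(V+w)+I''(V)(\tilde w-w)=\sum_lc_l\ell^l .$$
The map $I''$ is uniformly continuous on bounded sets. So, by Lemma 4.1, $w\mapsto\tilde w$ is a contraction of a fixed small ball, and it preserves $\{\|w\|\le C_1\mathcal E^{1/2}\}$ for large $C_1$. On that set $c_l=o(1)$. This gives existence, uniqueness and continuity.

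Suppose in addition that $\|w\|_\omega\le C_2:=1+\sup_{x,\varepsilon}\|P-V\|_\omega$. Then $\tilde w$ is bounded, because it solves a linear Robin problem with bounded data. Moreover
$$V+\tilde w-P=\mathcal K\Big(|V+w|^{p-1}(V+w)-V^p+pV^{p-1}(\tilde w-w)+\sum_lc_lV^{p-1}Z^l\Big).$$
By (4.6), $\|V+\tilde w-P\|_\omega\le o(1)(1+\|\tilde w\|_\omega^{1-\vartheta})$. Hence $\|V+\tilde w-P\|_\omega=o(1)$, and $\|\tilde w\|_\omega\le C_2$. The contraction thus preserves a nonempty closed set, which must contain its fixed point. This proves $\|\Phi-P\|_\omega=o(1)$. ∎

**Lemma 4.5.** *We have $\|I'(\Phi)\|_*\le C\mathcal E$ and $\|I''(\Phi)Z^l\|_*\le C\mathcal E^{1/2}$. For $|s|\le1$,*
$$\big|I(\Phi_{x,e^s\varepsilon})-I(\Phi_{x,\varepsilon})-s\,I'(\Phi_{x,\varepsilon})Z^0\big|\le C(s^2+\mathcal E)\,\mathcal E. \tag{4.7}$$

*Proof.* Keep $w$ fixed. Let $T(v,w)=|v+w|^q-v^q-qv^pw$ for $v\ge0$. Then
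$$\varphi(\tau):=I(V_\tau+w)=I(V_\tau)+I'(V_\tau)w+\tfrac12\|w\|^2-\tfrac1q\int_\Sigma T(V_\tau,w).$$
Treating $|w|\le v/2$ and $|w|>v/2$ separately, we find
$$|v\partial_vT|+|v^2\partial_v^2T|\le C(v^{p-1}w^2+|w|^q),\qquad v\,\big||v+w|^{p-1}-v^{p-1}\big|\le C(v^{p-1}|w|+|w|^p).$$
Together with Lemma 4.1 these give
$$|\partial_\tau\varphi|+|\partial_\tau^2\varphi|\le C\mathcal E,\qquad\|\partial_\tau I'(V_\tau+w)\|_*\le C\mathcal E^{1/2}.$$
The first two claims follow at $\tau=0$, because $I'(\Phi)$ vanishes on $X$.

Now take $\tau=(s,0)$ and $\rho=V_\tau+w-\Phi_{x,e^s\varepsilon}$. We have $\|I'(V_\tau+w)\|_*\le C(|s|\mathcal E^{1/2}+\mathcal E)$. The functionals $\ell^l$ at scale $e^s\varepsilon$ are $O(|s|\,\|w\|)$ on $\rho$. Lemma 4.3 therefore yields $\|\rho\|\le C(|s|\mathcal E^{1/2}+\mathcal E)$. Hence
$$|\varphi(\tau)-I(\Phi_{x,e^s\varepsilon})|\le C\mathcal E\|\rho\|+C\|\rho\|^2\le C(s^2+\mathcal E)\mathcal E .$$
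Taylor's formula for $\varphi$ gives (4.7). ∎

## 5. The reduced energy at moving centres

In this section $x\to x_*$ within one patch and $\varepsilon\to0$, along a sequence. Put $H=\sum_{k\le N}H_k(x)$. Since $\varepsilon^{n-2}=o(\pi_k(\varepsilon))$,
$$\varepsilon^\alpha\sum_{k\le N}|H_k(x)|=o(\mathcal E^{1/2}). \tag{5.1}$$

**Proposition 5.1.** *There is $m_*>0$, depending only on $x_*$, such that*
$$2I(\Phi_{x,\varepsilon})-2I_*=\mathcal F_\varepsilon(\chi H)-m_*\varepsilon^{n-2}+o(\mathcal E).$$

*Proof.* If $x_*$ is not flat, then $\varepsilon^{n-2}=o(\mathcal E)$ and we take $m_*=1$. After pulling back by diffeomorphisms tending to the identity, we may assume that the chart is fixed and that $g_x\to g_{x_*}$ smoothly. Let $\mathcal F^0$, $S$, $v$ and $\mathcal B$ be the objects of Section 2 built from $U_\varepsilon$ and $L=\chi H$. Put $\gamma=r^{2-n}$.

*Step 1: separating local and global terms.* Suppose $x_*$ is flat. Let $\mathfrak a$ and $\mathcal R(\phi)$ be the right sides of (4.2) and (4.3) for the metric $g_{x_*}$, with $\gamma,\chi\gamma$ in place of $U,V$ and without the $O$-terms. The integrals converge because $h_{x_*}=O(r^{N+1})$ and $N+1>\alpha$. If $x_*$ is not flat, put $\mathfrak a=0$ and $\mathcal R=0$. We claim that
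$$2I(V)-2I_*=\mathcal F^0+a_n^2\varepsilon^{n-2}\mathfrak a+o(\mathcal E),\qquad I'(V)=S+a_n\varepsilon^\alpha\mathcal R+o(\mathcal E^{1/2}). \tag{5.2}$$

Fix $r_0<\delta$. On $\{r<r_0\}$, the interior integrands of (4.2) and of $\mathcal F^0$ differ by at most $C\varepsilon^{n-2}\varrho^{2-2n}\eta(\varrho^{N+1}+\varrho\eta)$. In (4.3) and $S$, the coefficients of $\nabla\phi$ and of $\phi/\varrho$ differ by at most $C\varepsilon^\alpha\varrho^{1-n}(\varrho^{N+1}+\varrho\eta)$. Now use (4.1) and $2N+4-n\ge1$. The resulting errors are at most $Cr_0^{1/2}\mathcal E$ and $Cr_0^{1/2}\mathcal E^{1/2}$, respectively. The parts in $\{r<r_0\}$ of the $\beta$-terms, of $\varepsilon^{n-2}\mathfrak a$ and of $\varepsilon^\alpha\mathcal R$ obey the same bounds.

On $\{r>r_0\}$, the contributions of $\mathcal F^0$ and $S$ are negligible by (5.1), and $\varepsilon^{-\alpha}U_\varepsilon\to a_n\gamma$ smoothly. Passing to the limit and then letting $r_0\to0$ proves (5.2).

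*Step 2: the correction.* The functionals $\mathcal E^{-1/2}S$ are bounded, and by (5.1) their coefficients tend to zero away from the origin. So they tend weakly to zero.

The functions $\mathcal E^{-1/2}v$ are bounded in $\dot H^1$. Any weak limit is harmonic with zero Neumann data, and hence zero. So they tend to zero locally in $L^2$, both in the interior and on the boundary. By Caccioppoli's inequality they also tend to zero locally in $H^1$ away from the origin.

Since $|A-\mathrm{Id}|\le Cr$, it follows that for $\|\phi\|\le1$,
$$I''(V)[\chi v,\phi]=\mathcal B(v,\chi\phi)+o(\mathcal E^{1/2})=-S(\phi)+o(\mathcal E^{1/2}).$$
Define $W\in H^1(M)$ by $\langle W,\cdot\rangle_{g_{x_*}}=-\mathcal R$. Since $V^{p-1}W\to0$ in $L^{q'}(\Sigma)$, the function $\tilde w=\chi v+a_n\varepsilon^\alpha W$ satisfies
$$I''(V)\tilde w=-I'(V)+o(\mathcal E^{1/2}).$$
The true correction $w$ satisfies the same relation, by Lemma 4.5. By symmetry of $I''(V)$ we get $I'(V)w=I'(V)\tilde w+o(\mathcal E)$. Taylor's formula then gives
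$$2I(\Phi)-2I(V)=I'(V)\tilde w+o(\mathcal E)=S(v)+a_n^2\varepsilon^{n-2}\mathcal R(W)+o(\mathcal E).$$
The cross terms are $o(\mathcal E)$ by the two weak convergences. It remains to show that $\mathfrak a+\mathcal R(W)<0$ when $x_*$ is flat.

*Step 3: the mass.* This step identifies a variational expression for the mass, in the spirit of [HH], with the flux of [B2, BC]. Write $h=h_{x_*}$.

If $\phi$ vanishes near $x_*$, then $\mathcal R(\phi)=\langle\chi\gamma,\phi\rangle$. So $G_*=\chi\gamma+W$ is the positive Green function with pole $x_*$. The equation for $W$ has interior source $O(r^{N+1-n})$ and boundary source $O(r^{n+1})$, with corresponding bounds on derivatives. The Green representation and scaled Schauder estimates give
$$W=O_2(r^{2-n+\lambda}),\qquad\lambda=\alpha+\tfrac14<\min(N+1,n-2).$$

Let $\hat y=y/r$. Let $\overline W(r)$ and $\psi(r)$ be the integrals of $W(r\hat y)$ and $h_{ij}(r\hat y)\hat y_i\hat y_j$ over the unit hemisphere. Apply the divergence theorem to the vector field $hy$. Since $\operatorname{tr}h=0$, and $h_{an}=0$ on $t=0$, we get
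$$\int_{|y|=r}\partial_jh_{ij}\,\hat y_i=r^{-1}(r^n\psi)'. \tag{5.3}$$

Put $z=y/r^2$ and $O=\mathrm{Id}-2\hat y\otimes\hat y$. In the coordinates $z$,
$$\hat g=G_*^{4/(n-2)}g_{x_*}=\big(1+\tfrac4{n-2}r^{n-2}W\big)\mathrm{Id}+OhO+O_2(|z|^{-2\lambda}).$$
This metric satisfies the hypotheses of (F3), so its mass $m$ is positive. Applying (5.3) to $OhO$ in the variable $z$ gives
$$c_nm=\lim_{r\to0}\big[(n-2)\overline W+r\overline W'+c_nr^{2-n}(n\psi-r\psi')\big]. \tag{5.4}$$

On the other hand, restrict the integrals defining $\mathfrak a$ and $\mathcal R(W)$ to $|y|>r$ and integrate by parts. This gives
$$\mathfrak a+\mathcal R(W)=\lim_{r\to0}\int_{|y|=r}\Big[-\gamma A\nabla G_*\cdot\hat y+G_*\partial_r\gamma+c_n\big(\gamma^2\partial_jh_{ij}-h_{ij}\partial_j(\gamma^2)\big)\hat y_i\Big].$$
The first two terms contribute $-(n-2)\overline W-r\overline W'-(n-2)r^{2-n}\psi+o(1)$. By (5.3), the last contributes $c_nr^{2-n}((3n-4)\psi+r\psi')$. Since $n-2=4(n-1)c_n$, comparison with (5.4) gives $\mathfrak a+\mathcal R(W)=-c_nm$. So $m_*=a_n^2c_nm>0$. ∎

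**Proposition 5.2.** *For every $x_*\in\Sigma$ we have $\limsup\,(I(\Phi)-I_*)/\mathcal E<0$. If $x_*$ is admissible, then also $\limsup\,I'(\Phi)Z^0/\mathcal E<0$.*

*Proof.* We may pass to subsequences. Assume that $\varepsilon^k\mathcal E^{-1/2}H_k(x)\to\hat H_k$ for $k<\alpha$. Set $H_\alpha=0$ if $n$ is odd. By Lemma 3.1 we may also assume that
$$\mathcal E^{-1}\big(m_*\varepsilon^{n-2}-\mathcal F_\varepsilon(\chi H_\alpha)\big)\to b\ge c\Big(1-\sum_{k<\alpha}|\hat H_k|^2\Big)\ge0 .$$

Fix $s$. For $k<\alpha$, the tensor $\mathcal E^{-1/2}(\chi H_k)(e^s\varepsilon\,\cdot)$ tends to $e^{ks}\hat H_k$ in the norm $\mathcal N$. The tensor $L_s=\mathcal E^{-1/2}(\chi H_\alpha)(e^s\varepsilon\,\cdot)$ is $\mathcal N$-bounded. By (5.1) it tends weakly to zero, and $\mathcal N(L_s-e^{\alpha s}L_0)\to0$. Proposition 5.1, applied at scale $e^s\varepsilon$, therefore gives
$$\frac{2I(\Phi_{x,e^s\varepsilon})-2I_*}{\mathcal E(x,\varepsilon)}\to F(s):=\mathcal F\Big(\sum_{k<\alpha}e^{ks}\hat H_k\Big)-b\,e^{(n-2)s}.$$
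Either $b>0$ or some $\hat H_k\neq0$. So $F(0)<0$ by Lemma 3.1.

Pass to the limit in (4.7) and then let $s\to0$. This shows that $2I'(\Phi)Z^0/\mathcal E\to F'(0)$. In cases (a) and (b), $F'(0)<0$ by (2.3). In case (c), and whenever $n\le6$, at most one $\hat H_k$ is nonzero. Then $F'(0)<0$ by Lemma 3.1. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

*Step 0: the weak limit.* Suppose $u_0>0$. As in [B1], we reduce the equation near $u_0$. It is real analytic in Hölder spaces there. So there is an analytic family $v_z=u_0+z+O(|z|^2)$, defined for small $z\in\ker I''(u_0)$, with $I'(v_z)\in\operatorname{span}\{\ell_0^l\}$.

The classical Łojasiewicz inequality gives $\theta\in(0,1]$ such that, for every small $z$, some positive solution $\bar u$ satisfies
$$\|v_z-\bar u\|\le C\,\Gamma(v_z)^\theta. \tag{6.1}$$
If the kernel is trivial, take $v_z=\bar u=u_0$ and $\theta=1$. Put $\Phi_0=v_z$ and $P_0=\mathcal K(u_0^p)=u_0$. If $u_0=0$, the index $0$ is omitted, $\bar u=0$ and $\theta=1$.

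It suffices to consider a sequence satisfying the hypotheses with $\delta_0\to0$, and to prove the estimates along a subsequence. Changing the patch changes a bubble by $o(1)$. We may therefore assume that each $\tilde x_i$ converges to a point of $K$ interior to its patch.

*Step 1: choice of parameters.* For small $(z,(s_i,\xi_i)_i)$ put
$$x_i=\Psi_{\tilde x_i}(-\tilde\varepsilon_i\xi_i,0),\qquad\varepsilon_i=e^{s_i}\tilde\varepsilon_i,\qquad\sigma=\sum_i\Phi_i .$$
The map sending the parameters to $(\ell_i^l(u-\sigma))$ is continuous. It converges uniformly to a map that decouples in $i$ and vanishes at the origin. The derivative of the limit there is minus the Gram matrix of Lemma 4.3. By Brouwer degree, there are parameters tending to zero for which $\rho:=u-\sigma\in X$. Then $\|\rho\|\to0$.

*Step 2: the remainder.* On $\Sigma$ put
$$f=\sigma^p-\sum_j\Phi_j^p=\sum_j(\sigma^{p-1}-\Phi_j^{p-1})\Phi_j,\qquad\mathcal M=|u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho .$$
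By (4.5), $0\le f\le C\sum_{i\ne j}f_{ij}$. Lemma 4.2 gives $\|f\|_*\le C\zeta(Q)$ and $\|f\|_{q'}=o(Q^{1/2})$. We have
$$I'(u)=\sum_jI'(\Phi_j)-f+I''(\sigma)\rho-\mathcal M. \tag{6.2}$$
Each $I'(\Phi_j)$ vanishes on $X$, and $\|\mathcal M\|_*=o(\|\rho\|)$. Writing $\Gamma=\Gamma(u)$, we obtain from Lemma 4.3
$$\|\rho\|\le C(\Gamma+\zeta(Q))=o\big((\Gamma+Q)^{1/2}\big). \tag{6.3}$$

*Step 3: testing with a Jacobi field.* Fix $i\ge1$, let $Z=Z_i^l$, and write $\mathcal E_i=\mathcal E(x_i,\varepsilon_i)$. We claim that
$$I'(u)Z=I'(\Phi_i)Z-p\sum_{j\ne i}\int_\Sigma V_i^{p-1}Z\,P_j+o(\Gamma+Q+\mathcal E_i). \tag{6.4}$$

For $j\neq i$, the functional $I'(\Phi_j)$ is a combination of the $\ell_j^{l'}$ with coefficients $o(1)$. So $I'(\Phi_j)Z=o(q_{ij})$.

Next, $|Z|\le C\Phi_i$ on $\Sigma$. Hence
$$(\sigma^{p-1}-\Phi_i^{p-1})|Z|\le Cf,\qquad|\mathcal MZ|\le C(\sigma^{p-1}\rho^2+|\rho|^q).$$
By Lemma 4.5 and (6.3), the last two terms of (6.2) contribute at most
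$$C\big(\mathcal E_i^{1/2}+\|f\|_{q'}+\|\rho\|\big)\|\rho\|=o(\Gamma+Q+\mathcal E_i).$$

It remains to compute $\int fZ$. Put $\mathfrak t=\sum_{j\ne i}\omega_j/\omega_i$ and fix $1<s<q/2$. Note that $q/2\le\min(p,2)$. Therefore
$$\Big|f-p\Phi_i^{p-1}\sum_{j\ne i}\Phi_j\Big|\le C\omega_i^p\mathfrak t^s+f\,\mathbf 1_{\{\mathfrak t>1\}} .$$
By Lemma 4.2, the integral of the right side against $\omega_i$ is at most
$$CQ^s+\|f\|_{q'}\,\mu_i\{\mathfrak t>1\}^{1/q}=o(Q).$$
Finally, $\Phi_j=(1+o(1))P_j$. The function $(\Phi_i^{p-1}-V_i^{p-1})/\omega_i^{p-1}$ is bounded and tends to zero in $\mu_i$-measure. Since $\|\mathfrak t\|_{L^s(\mu_i)}\le CQ$, we may replace $\Phi_i^{p-1}\Phi_j$ by $V_i^{p-1}P_j$ at a cost $o(Q)$. This proves (6.4).

*Step 4: the sign of the interactions.* Let $e_{ij}=\int P_iV_j^p$. It is symmetric in $i,j$, and $e_{ij}\asymp q_{ij}$ by Lemma 4.2. Write $d_i=d(x_i,\cdot)$. The symmetry of $\mathcal K$ and (4.5) give
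$$p\int V_i^{p-1}Z_i^0P_j=\int(\varepsilon_i\partial_{\varepsilon_i}P_i)V_j^p=\alpha\int\frac{d_i^2-\varepsilon_i^2}{d_i^2+\varepsilon_i^2}P_iV_j^p+o(Q).$$
This is always at least $-\alpha e_{ij}-o(Q)$.

If $\varepsilon_i\le\varepsilon_j$, it equals $\alpha e_{ij}+o(Q)$. Indeed, for fixed $R$ we then have $\omega_j\le C_Rq_{ij}\omega_i$ on $\{d_i\le R\varepsilon_i\}$, so this set contributes only $O(q_{ij}^p)$.

Order the bubbles so that $\varepsilon_1\le\dots\le\varepsilon_\nu$. Following Bahri [Ba], we add the identities (6.4) for $l=0$ with weights $2^{-i}$. By Proposition 5.2,
$$\begin{aligned}-\sum_{i\ge1}2^{-i}I'(u)Z_i^0\ge{}&c\sum_{i\ge1}\mathcal E_i+\alpha\sum_{1\le i<j}(2^{-i}-2^{-j})e_{ij}+\alpha\sum_{i\ge1}2^{-i}e_{i0}\\&-o\Big(\Gamma+Q+\sum_{i\ge1}\mathcal E_i\Big).\end{aligned}$$
The left side is at most $C\Gamma$. This proves (1.2).

*Step 5: conclusion.* By (1.2) and (6.3), $\|\rho\|\le C\zeta(\Gamma)$. Then (6.2) and Lemma 4.5 give $\Gamma(v_z)\le C\zeta(\Gamma)$. With (6.1) this proves (1.3). Estimate (1.4) follows because $\|\Phi_i-V_i\|\le C\mathcal E_i^{1/2}\le C\Gamma^{1/2}$ for $i\ge1$. ∎

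### Proof of Theorem 2

We again argue along sequences. Steps 1 and 2 do not use admissibility. They give $u=\Phi+\rho$ with $\rho\in X$ and $\|\rho\|\le C\Gamma$. Since $I'(\Phi)\rho=0$, Proposition 5.2 yields
$$I(u)\le I(\Phi)+C\|\rho\|^2\le I_*-c\,\mathcal E+C\Gamma^2 .$$
Combine this with $\|u-V\|\le\|\rho\|+C\mathcal E^{1/2}$. ∎

### Proof of Corollary 3

Suppose that $u_k$ violates the conclusion with $\delta_0=\theta=1/k$ and $C=k$. In the nondegenerate case take $\theta=1$ instead. Apply the Struwe decomposition for nonnegative Palais–Smale sequences ([A1]; see also [MS, Proposition 4.1]). Along a subsequence,
$$u_k=u_0+\sum_{i=1}^\nu V_{\tilde x_i,\tilde\varepsilon_i}+o(1)\quad\text{in }H^1,$$
where $u_0\ge0$ is a solution, $\tilde\varepsilon_i\to0$ and $\tilde q_{ij}\to0$. Theorem 1 with $K=\Sigma$ gives a contradiction. ∎

## 7. Sharpness

**Proposition 7.1.**

*(i) Let $x$ be flat, or let $n\ge5$ and $x$ be non-umbilic. Then $u=\Phi_{x,\varepsilon}$ satisfies $\inf_{x',\varepsilon'}\|u-V_{x',\varepsilon'}\|\ge c\,\Gamma(u)^{1/2}$ as $\varepsilon\to0$.*

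*(ii) At every $x\in\Sigma$ there is a sequence $u$ approaching a sum of two weakly interacting bubbles centred at $x$, such that $\|u-\sigma'\|\ge c\,\zeta(\Gamma(u))$ for every sum $\sigma'$ of two corrected bubbles.*

The non-umbilic case of (i) corresponds to the sharpness result of [MS].

*Proof.* We use that $\Gamma$ is Lipschitz on bounded sets.

(i) We have $\Gamma(u)\le C\mathcal E$. If $x$ is flat, then $\mathcal E=\varepsilon^{n-2}$. By (4.5), $u\ge c\varepsilon^\alpha$ on $\Sigma$, while every standard bubble vanishes on a part of $\Sigma$ of measure at least $c$. This proves the claim for flat $x$.

In the other case $\mathcal E\asymp\varepsilon^2$. We need only consider competitors $V'$ with $\|u-V'\|\to0$, and these have $x'\to x$ and $\varepsilon'/\varepsilon\to1$. By (4.3), the rescaled functionals $\varepsilon^{-1}I'(V')$ converge weakly to $S_{H_1(x)}$. Its density is a nonzero multiple of $t\,\mathring{\mathrm{II}}_{ab}(x)\partial_{ab}U\not\equiv0$. So $\Gamma(V')\ge c\varepsilon$, and therefore $\|u-V'\|\ge c\varepsilon$.

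(ii) Take $\sigma=\Phi_{x,\varepsilon_1}+\Phi_{x,\varepsilon_2}$ with $Q\asymp(\varepsilon_1/\varepsilon_2)^\alpha\to0$ and $\varepsilon_2\le Q$. We need only consider competitors with $\|\sigma'-\sigma\|\to0$. Rescaling at the two scales shows that, after relabelling, their weights satisfy $\omega_i'\asymp\omega_i$. Since $\mathcal E(\cdot,\varepsilon)\le C\varepsilon$, Lemma 4.5 gives
$$\Gamma(\sigma')=\|f'\|_*+O(Q),$$
where $f'$ is the interaction term of $\sigma'$.

Let $n\ge4$. We claim that $\|f'\|_*\ge c\,\zeta(Q)$.

- For $n\ge5$, put $r_*=\sqrt{\varepsilon_1\varepsilon_2}$. On $r_*\le r\le2r_*$ we have $f'\ge c\,Q^{p/2}r_*^{-n/2}$. Test with a unit-norm bump at that scale.
- For $n=4$, we have $f'\ge c\,Qr^{-2}$ on $\varepsilon_1<r<\varepsilon_2$. Test with $\phi=((\varepsilon_1+r)^{-1}-\varepsilon_2^{-1})_+$. Then $\|\phi\|^2\le C|\log Q|$ and $\int f'\phi\ge c\,Q|\log Q|$.

By Lemma 4.3 and the contraction principle, there is $\rho\in X$ with $\|\rho\|\le C\zeta(Q)$ and $I'(\sigma+\rho)|_X=0$. Put $u=\sigma+\rho$. Identity (6.4), for all $i$ and $l$, gives $\Gamma(u)\le CQ=o(\zeta(Q))$. Therefore
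$$\|u-\sigma'\|\ge c\big(\Gamma(\sigma')-\Gamma(u)\big)\ge c\,\zeta(Q)\ge c\,\zeta(\Gamma(u)).$$

For $n=3$, take instead $u=\sigma+\rho$ with any $\rho\in X$ of norm $Q^{1/2}$. Then $\Gamma(u)\asymp Q^{1/2}$ by (6.3), while $\Gamma(\sigma')\le CQ$. So $\|u-\sigma'\|\ge c\,\Gamma(u)$. ∎
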